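\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Sets Nearly Saturating the Szeg\H{o} Bound]{Chebyshev Polynomials of Sets Nearly
Saturating the Szeg\H{o} Bound: Regularity, Second Order Asymptotics, and Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
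\keywords{Chebyshev polynomials, Widom factors, Szeg\H{o} lower bound, one-sided
approximation, Jentzsch--Szeg\H{o} theorem}
\subjclass[2020]{41A50, 30C10, 30C15, 30E10}

\begin{abstract}
We characterize the compact planar sets whose Widom factors tend to $1$ exponentially,
faster than all powers, or like $O(n^{-\alpha})$ with $\alpha>1$. For smooth curves we
identify the next term in the asymptotics. We also prove that a $C^{1+}$ Jordan curve is
either analytic or has its equilibrium measure as a limit of the zero distributions of its
Chebyshev polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Fix a compact set $\fre\subset\bbC$ of positive logarithmic capacity $C(\fre)$, and write
$\norm{\cdot}_\fre$ for the supremum norm on $\fre$. Exactly one monic polynomial of degree
$n$, the Chebyshev polynomial $T_n$, has least norm; call that norm $t_n$. By a theorem of
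Szeg\H{o} \cite{Sz}, the Widom factor $W_n=t_n/C(\fre)^n$ is at least $1$. Our subject is
the defect
\begin{equation}\label{1.1}
 \eps_n=W_n-1\ge 0 .
\end{equation}
Let $\Omega$ be the component of $(\bbC\cup\{\infty\})\setminus\fre$ containing $\infty$,
and let $\Gamma=\partial\Omega$ be the outer boundary of $\fre$.

Christiansen, Simon and Zinchenko \cite{CSZ3} proved that $\eps_n=0$ exactly when $\Gamma$
is a lemniscate of degree $n$. The known rates as $n\to\infty$ are upper bounds obtained
from trial polynomials. Faber \cite{Fab} showed that $\eps_n$ is exponentially small for an
analytic Jordan curve, and Widom \cite{Wid} that $\eps_n\to0$ for a $C^{2+}$ curve.
Estimates for Faber polynomials \cite{Sue} give $\eps_n=O(n^{-\beta}\log n)$ for a
$C^{1+\beta}$ curve. Mi\~na-D\'iaz, Rubin and Wennman \cite{MRW} obtained $\eps_n\to0$ in
the presence of corners and cusps. See \cite{CSZR,Rub} for surveys. We ask the converse
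question: what does a set look like if it nearly saturates Szeg\H{o}'s bound? The answer
leads to the leading term of $\eps_n$ and to the distribution of the zeros of $T_n$.

When $\Omega$ is simply connected, $\psi$ denotes the conformal map of $\{|w|>1\}$ onto
$\Omega$ with $\psi(\infty)=\infty$ and $\psi'(\infty)>0$. When $\Gamma$ is a Jordan curve,
$D$ is its interior. The class $C^{1+}$ is the union of the classes $C^{1+\beta}$,
$0<\beta<1$. Let $\calT_N$ be the space of trigonometric polynomials of degree at most $N$.
A function on the unit circle lies in the Besov space $B^\alpha_{1,\infty}$ if its $L^1$
distance from $\calT_N$ is $O(N^{-\alpha})$. There are three main results.

\begin{theorem}\label{T1.1}
Let $\fre\subset\bbC$ be any compact set of positive capacity.

{\rm(a)} If $\sum_n\eps_n<\infty$, then $\Gamma$ is a $C^1$ Jordan curve.

{\rm(b)} Let $\alpha>1$. Then $\eps_n=O(n^{-\alpha})$ if and only if $\Gamma$ is a $C^{1+}$
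Jordan curve and $\log\psi'\in B^\alpha_{1,\infty}$.

{\rm(c)} $\eps_n=O(n^{-k})$ for every $k$ if and only if $\Gamma$ is a $C^\infty$ Jordan
curve.

{\rm(d)} $\limsup\eps_n^{1/n}<1$ if and only if $\Gamma$ is an analytic Jordan curve. In
that case $\limsup\eps_n^{1/n}$ is the infimum of those $r\in(0,1)$ for which $\psi$
continues analytically to $\{|w|>r\}$ and maps $\{r<|w|<1\}$ into $D$.
\end{theorem}

\begin{remarks}
1. Neither connectedness nor regularity of $\fre$ is assumed. For real sets, Totik
\cite{Tot} showed that $W_n\to2$ forces an interval. We know of no earlier result that
deduces smoothness of $\Gamma$ from the size of $\eps_n$.

2. By (a), $\sum\eps_n=\infty$ for every curve with a corner or a cusp, although
$\eps_n\to0$ for the curves of \cite{MRW}.
\end{remarks}

For a real continuous function $v$ on the circle, write $\av{v}$ for its mean and
\begin{equation}\label{1.2}
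 E_N(v)=\min\{\av{p-v}\mid p\in\calT_N,\ p\ge v\}
\end{equation}
for its best one-sided approximation; $N$ need not be an integer. For a $C^{1+}$ Jordan
curve, define a periodic function $f$, up to a constant, by
\begin{equation}\label{1.3}
 f'(\theta)=-\arg\psi'(e^{i\theta}).
\end{equation}

\begin{theorem}\label{T1.2}
Let $\Gamma$ be a $C^{1+}$ Jordan curve and $\alpha>0$. The following are equivalent:
\[
 {\rm(i)}\ \eps_n=O(n^{-\alpha}),\qquad {\rm(ii)}\ E_n(f)=O(n^{-\alpha-1}),\qquad
 {\rm(iii)}\ \log\psi'\in B^\alpha_{1,\infty}.
\]
When they hold, we have for every $\delta\in(0,1)$
\begin{equation}\label{1.4}
 nE_{(1+\delta)n}(f)-o(n^{-\alpha})\le W_n-1\le nE_{(1-\delta)n}(f)+o(n^{-\alpha}).
\end{equation}
In particular, $n^\alpha\eps_n\to A$ if and only if $n^{\alpha+1}E_n(f)\to A$.
\end{theorem}

\begin{remarks}
1. So the second term of $W_n$ is the value of an extremal problem of Beurling--Selberg
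type. For a $C^1$ curve whose curvature jumps by $\kappa_j$ at the points $\psi(w_j)$, such
as a stadium, Theorem \ref{T5.1} gives
\begin{equation}\label{1.5}
 W_n=1+\frac{\pi^2}{18\sqrt3\,n^2}\sum_j|\kappa_j\psi'(w_j)|+o(n^{-2}).
\end{equation}

2. For a $C^{1+\beta}$ curve we get $\eps_n=O(n^{-\beta})$, with no logarithm.

3. The lemniscates $\mathfrak f_n=\{|T_n|\le t_n\}$ of \cite{CSZ3} obey
$\log(C(\mathfrak f_n)/C(\fre))=n^{-1}\log W_n$. Informally, $\partial\mathfrak f_n$ lies
over $\Gamma$ as the best majorant lies over $f$.
\end{remarks}

Finally, let $\nu_n$ be the normalized zero counting measure of $T_n$ and $\rho$ the
equilibrium measure of $\fre$. For Jordan regions, Saff and Totik \cite{ST} proved that the
zeros stay away from $\Gamma$ if and only if $\Gamma$ is analytic. A local version is in
\cite{CSZ4}. These results place zeros near the nonanalytic points of $\Gamma$ but do not
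identify any limit of $\nu_n$. Saff and Stylianopoulos \cite{SS} proved $\nu_n\to\rho$ if
there is an inward corner. Their argument applies to all asymptotically extremal
polynomials, and so cannot work for smooth curves. The zeros of Chebyshev polynomials have
remained much less understood than those of Faber polynomials \cite{KS}; see
\cite[Section 5]{Rub}.

\begin{theorem}\label{T1.3}
Let $\Gamma$ be a $C^{1+}$ Jordan curve. Exactly one of the following holds.

{\rm(a)} $\Gamma$ is analytic, and for large $n$ the zeros of $T_n$ lie in a fixed compact
subset of $D$.

{\rm(b)} $\Gamma$ is not analytic, and $\nu_n\to\rho$ weakly along a subsequence.

If $n^\alpha\eps_n$ has a finite positive limit for some $\alpha>0$, then the full sequence
$\nu_n$ converges to $\rho$.
\end{theorem}

\begin{remarks}
1. Thus a single nonanalytic point, even a $C^\infty$ one, makes every point of $\Gamma$ a
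limit point of zeros.

2. This is an analog of the Jentzsch--Szeg\H{o} theorems of Blatt, Saff and Simkani
\cite{BS,BSS} for best approximants to a fixed function. We borrow their plan: if the
extremal polynomials are too small inside, then the errors for nearby degrees are too
close, and telescoping gives analyticity. Chebyshev polynomials do not approximate a fixed
function, and the new ingredient is a way to compare different degrees, Lemma \ref{L4.2}.

3. We do not obtain Theorems \ref{T1.2} and \ref{T1.3} for curves with corners or cusps,
nor a characterization of the rates $\alpha\le1$ among all compact sets.
\end{remarks}

Section \ref{s2} contains parts (a) and (d) of Theorem \ref{T1.1}. Theorem \ref{T1.2} and
the rest of Theorem \ref{T1.1} are proved in Section \ref{s3}, Theorem \ref{T1.3} in Section
\ref{s4}, and \eqref{1.5} in Section \ref{s5}. From now on we scale so that $C(\fre)=1$.
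Then $t_n=W_n$, and the Green's function is $G(z)=\int\log|z-\xi|\,d\rho(\xi)$. Constants in
$O(\cdot)$ and $\lesssim$ never depend on the degrees, which are always taken large.

\section{Widom Factors and Grunsky Coefficients}\label{s2}

The aim here is to pass from small defects to smoothness with no geometric hypothesis. The
first step uses the link between Widom factors and harmonic measures that goes back to
\cite{Wid}.

\begin{lemma}\label{L2.1}
If $\eps_n\to0$, then $\Omega$ is simply connected.
\end{lemma}

\begin{proof}
By the Bernstein--Walsh inequality, $k_n=\log W_n+nG-\log|T_n|$ is a nonnegative
superharmonic function on $\Omega$, and $k_n(\infty)=\log W_n\to0$. If $T_n(a)=0$ with
$a\in\Omega$, then $k_n$ dominates the Green's function with pole at $a$, so
$G(a)\le\log W_n$. Hence the zeros leave every compact subset of $\Omega$, and Harnack's
inequality gives $k_n\to0$ locally uniformly.

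Let $U$ be a bounded open set with smooth boundary contained in $\Omega$, and suppose $U$
meets $\bbC\setminus\Omega$. Computing the flux of $k_n$ through $\partial U$ shows that
$T_n$ has $n\rho(U)+o(1)$ zeros in $U$. Comparing consecutive $n$, we see that $\rho(U)$ is
$0$ or $1$. If it were $0$, then $T_n$ would eventually have no zeros in $U$. By the minimum
principle $|T_n|$ would be exponentially large throughout $U$, whereas $|T_n|\le W_n$ off
$\Omega$. So $\rho(U)=1$. There cannot be two disjoint such sets $U$, and therefore
$\bbC\setminus\Omega$ is connected.
\end{proof}

For simply connected $\Omega$, write $\psi(w)=w+\sum_{j\ge0}a_jw^{-j}$. The Grunsky
coefficients $b_{nj}=b_{jn}$ and the monic Faber polynomials $F_n$ satisfy
\cite[Chapter 3]{Pom1}
\begin{gather}
 \log\frac{\psi(w)-\psi(\zeta)}{w-\zeta}=-\sum_{n,j\ge1}b_{nj}w^{-n}\zeta^{-j},
 \label{2.1}\\
 F_n(\psi(\zeta))=\zeta^n+n\sum_{j\ge1}b_{nj}\zeta^{-j},\qquad b_{j1}=a_j .\label{2.2}
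\end{gather}
We use Carath\'eodory's inequality in this form: if $1+\sum_{k\ge1}g_kw^{-k}$ has modulus
at most $1+\eps$ in $|w|>1$, then $|g_k|\le2\eps$ for all $k$.

\begin{proposition}\label{P2.2}
If $\Omega$ is simply connected, then for all $n,j\ge1$
\begin{equation}\label{2.3}
 n|b_{nj}|\le2\eps_n\prod_{k=1}^{n-1}(1+2\eps_k).
\end{equation}
\end{proposition}

\begin{proof}
Expand $T_n=F_n+\sum_{k<n}c_kF_k$. By \eqref{2.2},
\[
 w^{-n}T_n(\psi(w))=1+\sum_{k=0}^{n-1}c_kw^{k-n}
 +\sum_{j\ge1}\Bigl(nb_{nj}+\sum_{k=1}^{n-1}c_k\,kb_{kj}\Bigr)w^{-n-j}.
\]
This function is bounded by $1+\eps_n$, so all its nonconstant coefficients are at most
$2\eps_n$ in modulus. Hence $n|b_{nj}|\le2\eps_nS_{n-1}$, where
$S_n=1+\sum_{k=1}^nk|b_{kj}|$. It follows that $S_n\le(1+2\eps_n)S_{n-1}$, which gives
\eqref{2.3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.1}(a),(d)]
Suppose $\sum\eps_n<\infty$. By Lemma \ref{L2.1}, \eqref{2.3} and symmetry,
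\begin{equation}\label{2.4}
 |b_{nj}|\lesssim\eps_N/N\quad\text{with }N=\max(n,j),\qquad |a_j|\lesssim\eps_j/j .
\end{equation}
There are $2N-1$ pairs $(n,j)$ with maximum $N$. So for $s\ge0$,
\begin{equation}\label{2.5}
 \sum_{n,j}(n+j)^s|b_{nj}|\lesssim\sum_NN^s\eps_N .
\end{equation}
Taking $s=0$ in \eqref{2.5}, we see from \eqref{2.1} that the difference quotient of $\psi$
extends continuously, and without zeros, to $|w|,|\zeta|\ge1$. Thus $\psi$ extends
injectively to the circle with continuous nonzero derivative. This is (a).

If $\eps_n=O(r^n)$ with $r<1$, then by \eqref{2.4} the series in \eqref{2.1} converges for
$|w|>r$, $|\zeta|\ge1$. So $\psi$ continues to $|w|>r$, $\Gamma$ is analytic, and
$\psi(w)\notin\overline\Omega$ for $r<|w|<1$.

Conversely, let $\Gamma$ be analytic and let $r$ be as in (d); such $r$ exist. For
$|\zeta|=1$, the left side of \eqref{2.1} is analytic in $|w|>r$. Cauchy's estimate in $w$
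and \eqref{2.2} give $\norm{F_n}_\Gamma\le1+O(r_1^n)$ for each $r_1>r$. Since
$t_n\le\norm{F_n}_\Gamma$, (d) follows.
\end{proof}

\section{The Smooth Case}\label{s3}

In this section and the next, $\Gamma$ is a $C^{1+\beta}$ Jordan curve. By the
Kellogg--Warschawski theorem \cite[Chapter 3]{Pom2}, $h=\log\psi'$ is $\beta$-H\"older on
$|w|\ge1$ and $\psi$ is bi-Lipschitz there. Note that $h=O(w^{-2})$ at infinity. The idea is
to approximate $\psi$ by a map that continues into the disk much farther than $1/n$, but is
still within $o(1/n)$ of $\psi$. In the new coordinate the problem is nearly linear.

We begin with some standard Fourier analysis. The norms $\norm{\cdot}_p$ refer to normalized
measure on the unit circle. If $\varphi\in C_c^\infty(\mathbb R)$, the multipliers
$\varphi(k/L)$ are bounded on $L^1$ and $L^\infty$ uniformly in $L$. Fix an even $\varphi$
supported in $(-2,2)$ and equal to $1$ on $[-1,1]$, and call the resulting operator $V_L$.
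We also use Bohr's inequality: $\norm{v}_p\lesssim\norm{v'}_p/L$ if $v$ has no frequencies
in $(-L,L)$. Put
\[
 v^\sharp(\theta)=\sup_{|t-\theta|\le1/L}|v(t)|,\qquad
 \norm{v}_\sharp=\norm{v^\sharp}_1\lesssim\norm{v}_1+\norm{v'}_1/L .
\]
The Fej\'er kernel of degree $L$ is $\gtrsim L$ on $[-1/L,1/L]$. Convolving it with a
multiple of $v^\sharp$ shows that
\begin{equation}\label{3.1}
 |v|\le p\quad\text{for some }p\in\calT_L\text{ with }\av{p}\lesssim\norm{v}_\sharp .
\end{equation}
Applied to $v-V_Lv$ with $L=\lfloor N/2\rfloor$, this gives the classical estimate
(see \cite{Gan,Vaa})
\begin{equation}\label{3.2}
 E_N(v)\lesssim\norm{v'}_1/N .
\end{equation}
Observe that $E_N$ is subadditive and is unchanged by adding a real element of $\calT_N$.

Set $h_L=V_Lh$ and $\tau_L=\norm{h-h_L}_1$. Then $h\in B^\alpha_{1,\infty}$ if and only if
$\tau_L=O(L^{-\alpha})$. In particular $\tau_L\lesssim L^{-\beta}$. Moreover,
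\begin{equation}\label{3.3}
 LE_{2L}(f)\lesssim\tau_L\lesssim\sum_{j\ge0}2^jL\,E_{2^jL}(f).
\end{equation}
The first inequality is \eqref{3.2} for $f-V_Lf$. For the second, note that
$\hat h(k)=2k\hat f(k)$ for $k<0$ and $\hat h(k)=0$ otherwise. So $h_{2L}-h_L$ comes from
$f$ through a multiplier $L\tilde\varphi(k/L)$ with $\tilde\varphi\in C_c^\infty$, and this
multiplier annihilates $\calT_L$. Hence $\norm{h_{2L}-h_L}_1\lesssim LE_L(f)$, and we sum
dyadically.

For $w\ne0$, let $w^*=w/\min(1,|w|)$.

\begin{lemma}\label{L3.1}
There is $\vartheta>0$, depending only on $\Gamma$, with the following property. Let
$0<s<\vartheta$, and let $\psi_0(w)=w+a_0+O(1/w)$ be analytic in $\bbC\setminus\{0\}$ with
\[
 |\psi_0'(w)-\psi'(w^*)|<\vartheta\quad(|w|\ge e^{-s}),\qquad
 \norm{\psi-\psi_0}_\infty<\vartheta s .
\]
Then $\psi_0$ is bi-Lipschitz on $|w|\ge e^{-s}$, with constants depending only on $\Gamma$.
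Let $\Phi_0$ be its inverse and $\Gamma_s=\psi_0(\{|w|=e^{-s}\})$.

{\rm(a)} $\Gamma_s\subset D$ and $\dist(\Gamma_s,\Gamma)\gtrsim s$. For $|w|\ge1$,
\begin{equation}\label{3.4}
 \zeta(w):=\Phi_0(\psi(w))=we^{\eta(w)},\qquad|\eta(w)|\lesssim|\psi(w)-\psi_0(w)|,
\end{equation}
where $\eta$ is analytic, is $C^1$ up to the circle, and vanishes at infinity.

{\rm(b)} If $H$ is analytic outside $\Gamma_s$, continuous up to $\Gamma_s$, and
$H(z)/z^m\to a$ at infinity, then
\begin{equation}\label{3.5}
 |a|\,W_m\le\norm{H}_\Gamma+O(1/s)\norm{H}_{\Gamma_s}.
\end{equation}
\end{lemma}

\begin{proof}
For two nearby points, the difference quotient of $\psi_0$ is close to $\psi'(w^*)$. For two
points that are not close, it is close to a difference quotient of $\psi$. This gives the
bi-Lipschitz property when $\vartheta$ is small.

Consequently, for $|w|\ge1$ and $\varrho\le s/4$, the image under $\psi_0$ of the disk of
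radius $\varrho$ about $w$ contains a disk of radius $\gtrsim\varrho$ about $\psi_0(w)$.
Since $|\psi-\psi_0|<\vartheta s$ on $|w|\ge1$, we get
$|\zeta(w)-w|\lesssim|\psi(w)-\psi_0(w)|$ and $|\zeta(w)|\ge e^{-s/2}$. This proves (a).

For (b), let $P$ be the polynomial part of $H$ at infinity. For $z\in\Gamma$,
\[
 H(z)-P(z)=\frac1{2\pi i}\oint_{\Gamma_s}\frac{H(\xi)}{z-\xi}\,d\xi ,
\]
and $|a|W_m\le\norm{P}_\Gamma$.
\end{proof}

Now fix $0<\sigma\le\beta/20$ and put
\begin{equation}\label{3.6}
 L=\lceil n^{1-\sigma}\rceil,\qquad s=1/L,\qquad
 R_n=n^{-\beta/4}\tau_L+\exp(-n^{\sigma/2}).
\end{equation}
Let $\psi_0$ be the primitive of $e^{h_L}$ with $\psi-\psi_0\to0$ at infinity. It is
single valued because $h_L=O(w^{-2})$.

\begin{lemma}\label{L3.2}
For large $n$, Lemma \ref{L3.1} applies to this $\psi_0$ and $s$. Put
$u(\theta)=n\re\eta(e^{i\theta})$ and $\varkappa=\norm{n\eta}_\infty$. Then $\av{u}=0$ and
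\begin{equation}\label{3.7}
 \varkappa\lesssim n^{2\sigma-\beta},\qquad\norm{u}_\sharp\lesssim n^\sigma\tau_L,\qquad
 E_N(u)=nE_N(f)+O(R_n)\quad(N\gtrsim n).
\end{equation}
If $H$ is as in Lemma \ref{L3.1}(b) and $|H(\psi(e^{i\theta}))|\le Be^{v(\theta)}$, then
\begin{equation}\label{3.8}
 |a|\,W_m\le e^{O(\norm{v}_\sharp)}\bigl(B+O(L)\norm{H}_{\Gamma_s}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $g=h-h_L$. H\"older continuity gives $\norm{g}_\infty\lesssim L^{-\beta}$ and
$\norm{h_L'}_\infty\lesssim L^{1-\beta}$. As $h_L$ has degree less than $2L$, the last bound
persists on $|w|\ge e^{-s}$. The function $(\psi-\psi_0)'=e^{h_L}(e^g-1)$ is $O(w^{-L-1})$ at
infinity. So by Bohr's inequality,
\[
 \norm{\psi-\psi_0}_\infty\lesssim L^{-1-\beta},\qquad
 \norm{\psi-\psi_0}_1\lesssim\tau_L/L .
\]
Thus Lemma \ref{L3.1} applies, and $\eta$ obeys the same two bounds. Differentiating
$\psi=\psi_0\circ\zeta$ yields, on the circle,
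\[
 w\eta'=\exp\bigl(g(w)+h_L(w)-h_L(\zeta)-\eta\bigr)-1=g+O(|g|^2+L^{1-\beta}|\eta|).
\]
Hence $\norm{w\eta'-g}_1\lesssim L^{-\beta}\tau_L$ and $\norm{\eta'}_1\lesssim\tau_L$. The
first two bounds in \eqref{3.7} follow. The $\theta$-derivative of $\re\eta-(f-V_Lf)$ is
$-\im(w\eta'-g)$, so the third follows from \eqref{3.2}.

For \eqref{3.8}, let $\varrho=e^{-2/L}$ and
\[
 \Theta(\xi)=A\int_0^{2\pi}\frac{\xi+\varrho e^{it}}{\xi-\varrho e^{it}}\,
 v^\sharp(t)\,\frac{dt}{2\pi},\qquad|\xi|>\varrho .
\]
Then $\re\Theta\ge0$ and $\Theta(\infty)=A\norm{v}_\sharp$. If $|\xi-e^{i\theta}|\le1/L$ and
$|t-\theta|\le1/L$, the real part of the kernel is $\gtrsim L$ and
$v^\sharp(t)\ge|v(\theta)|$. So for a large absolute constant $A$ we have
$\re\Theta(\zeta(e^{i\theta}))\ge|v(\theta)|$. Now apply \eqref{3.5} to
$He^{-\Theta\circ\Phi_0}$.
\end{proof}

One more piece of notation is needed. Let $q$ be a polynomial in $1/w$ of degree at most
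$2n$ that is real at infinity, and put
\[
 q^*(\theta)=\sup_{|\xi-e^{i\theta}|\le1/n}\bigl(|q(\xi)|+|q'(\xi)|/n\bigr).
\]
Then, for $p=1$ and $p=\infty$,
\begin{equation}\label{3.9}
 \norm{q}_p\lesssim\log n\,\norm{\re q}_p,\qquad
 \norm{q^*}_\infty\lesssim\norm{q}_\infty,\qquad
 \norm{q^*}_\sharp\lesssim n^\sigma\norm{q}_1 .
\end{equation}
The first bound is the usual estimate for the Dirichlet kernel. For the others, note that
$q^*(\theta)$ is bounded by a constant times the mean of $|q|$ over the disk of radius $2/n$
about $e^{i\theta}$. Also, the $L^p$ means of $q$ on circles of radius at least $1-2/n$ are
$\lesssim\norm{q}_p$. Finally, by \eqref{3.4},
\begin{equation}\label{3.10}
 |q(\zeta(e^{i\theta}))-q(e^{i\theta})|\lesssim\varkappa\,q^*(\theta).
\end{equation}

\begin{proposition}\label{P3.3}
For every $\delta\in(0,1)$,
\begin{equation}\label{3.11}
 nE_{(1+\delta)n}(f)-O(R_n)\le\eps_n\le nE_{(1-\delta)n}(f)+O(R_n).
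\end{equation}
\end{proposition}

\begin{proof}
By \eqref{3.7}, we may replace $nE_N(f)$ by $E_N(u)$.

\emph{Upper bound.} Let $N=(1-\delta)n$, and choose $p\in\calT_N$ with $p\ge u$ and
$\av{p}=E_N(u)$. By \eqref{3.1}, \eqref{3.7} and Bernstein's inequality,
\[
 \norm{p}_1\lesssim n^\sigma\tau_L,\qquad\norm{p}_\sharp\lesssim n^{2\sigma}\tau_L,\qquad
 \norm{p}_\infty\lesssim n^2 .
\]
We first modify $p$ to make it uniformly small. The set $S=\{p^\sharp>n^{-\beta/2}\}$ has
measure $\lesssim n^{\beta/2+2\sigma}\tau_L$. Since $n/L\approx n^\sigma$, a Jackson kernel
of high enough fixed order is nonnegative, has mean $1$ and degree at most $\delta n/2$, and
has mass at most $n^{-3}$ outside $[-1/L,1/L]$. Let $\chi$ be its convolution with the
indicator of $S$. Then $0\le\chi\le1$, and $1-\chi\le n^{-3}$ wherever $|p|>n^{-\beta/2}$.
Hence
\[
 \tilde p=(1-\chi)p+\chi\varkappa
\]
has degree at most $(1-\delta/2)n$ and satisfies $\tilde p\ge u$ and
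$\norm{\tilde p}_\infty\lesssim n^{-\beta/2}$. Because $p\ge-\varkappa$,
\[
 0\le\av{\tilde p}\le\av{p}+2\varkappa\av{\chi}\le E_N(u)+O(n^{4\sigma-\beta/2}\tau_L).
\]
In particular, $\norm{\tilde p}_1\lesssim n^\sigma\tau_L$.

Let $q$ be the polynomial in $1/w$ with $\re q=\tilde p$ on the circle and
$q(\infty)=\av{\tilde p}$. Put $H=\Phi_0^n\,(1-q\circ\Phi_0)$. The polynomial
$w^n(1-q(w))$ is bounded by $2$ on the circle and vanishes to order at least $\delta n/2$ at
$0$. So $\norm{H}_{\Gamma_s}\le2e^{-\delta n/(2L)}$. On $\Gamma$ we have $|\Phi_0|^n=e^u$.
Using $\log|1-q|\le-\re q+\frac12|q|^2$, then \eqref{3.10} and $u\le\tilde p$, we get
\[
 \log|H|\le u-\re q(\zeta)+\tfrac12|q(\zeta)|^2\le v,\qquad
 v:=O(n^{-\beta/2}\log n)\,q^* .
\]
By \eqref{3.9}, $\norm{v}_\sharp\lesssim n^{2\sigma-\beta/2}(\log n)^2\tau_L\lesssim R_n$.
So \eqref{3.8} gives $(1-\av{\tilde p})W_n\le1+O(R_n)$. As $\av{\tilde p}^2\lesssim R_n$,
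the upper bound follows. We note for later use that it implies
\begin{equation}\label{3.12}
 \eps_n\lesssim n^\sigma\tau_L+R_n .
\end{equation}

\emph{Lower bound.} Let $N=(1+\delta)n$, and write
\[
 Y(\xi)=\xi^{-n}T_n(\psi_0(\xi))=1-\sum_{j\ge1}y_j\xi^{-j},\qquad
 q(\xi)=\sum_{1\le j\le N}y_j\xi^{-j}.
\]
Since $\Gamma_s\subset D$, Cauchy's estimate gives $|y_j|\le W_ne^{(n-j)/L}$. Therefore
$|Y-1+q|\lesssim Le^{-\delta n/L}\lesssim R_n$ for $|\xi|\ge1-1/n$. At
$\xi=\zeta(e^{i\theta})$ we have $\re Y\le|Y|\le W_ne^{-u}$. Expanding the exponential and
using \eqref{3.10}, we obtain
\begin{equation}\label{3.13}
 u\le\re q(e^{i\theta})+\eps_n+v,\qquad
 v:=O(R_n)+O(\varkappa)\,(\eps_n+|u|+q^*).
\end{equation}
Now $\re q$ has mean zero, so its $L^1$ norm is twice that of its negative part. By
\eqref{3.13}, \eqref{3.12} and \eqref{3.9},
\[
 \norm{q}_1\lesssim\log n\,\bigl(n^\sigma\tau_L+R_n+\varkappa n^\sigma\norm{q}_1\bigr).
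\]
Since $\varkappa n^\sigma\log n\to0$, the last term can be absorbed. It follows that
$\norm{v}_\sharp\lesssim R_n$. Majorize $v$ by \eqref{3.1}. Then \eqref{3.13} exhibits a
majorant of $u$ in $\calT_N$ with mean at most $\eps_n+O(R_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.2}]
By \eqref{3.3}, (ii) and (iii) are equivalent. Choosing $\sigma\le\beta/(8a)$ in \eqref{3.6}
shows that
\begin{equation}\label{3.14}
 \tau_L=O(L^{-a})\quad\Longrightarrow\quad R_n=O(n^{-a-\beta/8}).
\end{equation}
So (iii) and Proposition \ref{P3.3} imply (i) and \eqref{1.4}.

Assume (i), and suppose $\tau_L=O(L^{-a})$. This is true for $a=\beta$. The lower bound in
\eqref{3.11} gives $E_n(f)=O(n^{-1-a'})$ with $a'=\min(\alpha,a+\beta/8)$. Then
$\tau_L=O(L^{-a'})$ by \eqref{3.3}. After finitely many steps we reach (iii).

The last assertion follows from \eqref{1.4} and the monotonicity of $E_N$ in $N$, on letting
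$\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.1}(b),(c)]
Let $\eps_n=O(n^{-\alpha})$ with $\alpha>1$. Then \eqref{2.5} is finite for
$0\le s<\alpha-1$. By \eqref{2.1}, $\log\psi'(w)=-\sum b_{nj}w^{-n-j}$, so $\log\psi'$ is of
class $C^s$ for these $s$. Thus $\Gamma$ is $C^{1+}$, and it is $C^\infty$ if $\alpha$ is
arbitrary. Everything else is contained in Theorem \ref{T1.2}, since $\log\psi'\in C^\infty$
for a $C^\infty$ curve.
\end{proof}

\section{The Distribution of Zeros}\label{s4}

We now prove Theorem \ref{T1.3}. Fix a closed disk $B\subset D$. The following reduction is
well known; compare \cite{BSS}.

\begin{lemma}\label{L4.1}
If $\norm{T_n}_B^{1/n}\to1$ along a subsequence, then $\nu_n\to\rho$ along that subsequence.
\end{lemma}

\begin{proof}
The zeros lie in the convex hull of $\fre$. Let $\nu$ be a weak limit of $\nu_n$ along a
further subsequence. Then $n^{-1}\log|T_n|\to U=\int\log|\cdot-\xi|\,d\nu(\xi)$ in
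$L^1_{\rm loc}$, and $U\le G$ by the Bernstein--Walsh inequality. Since $U-G$ vanishes at
infinity, the maximum principle gives $U=G$ in $\Omega$. Hartogs' lemma gives
$\max_BU\ge0$, so $U=0$ in $D$. Thus $U=G$ almost everywhere, and $\nu=\rho$.
\end{proof}

So we must understand the consequences of the bound
\begin{equation}\label{4.1}
 \norm{T_n}_B\le e^{-c_0n}
\end{equation}
for a fixed $c_0>0$. We would like to use $T_n^{m/n}$ as a trial function of degree $m<n$.
It is not analytic across $\Gamma$, but a linear substitute is.

\begin{lemma}\label{L4.2}
In the setting of Lemma \ref{L3.1}, let $m<n$, $\lambda=m/n$ and $u=n\re\eta$. Suppose that
$|u|\le1$ on the circle, and put
\begin{equation}\label{4.2}
 H=(1-\lambda)\Phi_0^m+\lambda\,T_n\Phi_0^{m-n}.
\end{equation}
Then $H(z)/z^m\to1$ at infinity, and
\begin{align}
 |H|&\le1+\lambda\eps_n+O(u^2+\eps_n|u|)\quad\text{on }\Gamma,\label{4.3}\\
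 \norm{H}_{\Gamma_s}&\le e^{-ms}+e^{(n-m)s}\norm{T_n}_{\Gamma_s}.\label{4.4}
\end{align}
\end{lemma}

\begin{proof}
On $\Gamma$, $|H|\le(1-\lambda)e^{\lambda u}+\lambda(1+\eps_n)e^{-(1-\lambda)u}$. In the
Taylor expansion of the right side, the terms $\pm\lambda(1-\lambda)u$ cancel. This proves
\eqref{4.3}. On $\Gamma_s$ we have $|\Phi_0|=e^{-s}$, which proves \eqref{4.4}.
\end{proof}

\begin{proposition}\label{P4.3}
There is $c_1\in(0,\frac12)$, depending only on $\Gamma$, $B$ and $c_0$, such that if
\eqref{4.1} holds for a large $n$, then
\begin{equation}\label{4.5}
 \eps_m\le\frac mn\,\eps_n+O(R_n)\qquad\text{for }(1-c_1/2)n\le m<n .
\end{equation}
If \eqref{4.1} holds for all large $n$, then $\eps_n=O(n^{-k})$ for every $k$.
\end{proposition}

\begin{proof}
Use the map of Lemma \ref{L3.2}, with $s=1/L$. As $\Gamma$ is $C^{1+}$, the harmonic measure
of $\partial B$ in $D\setminus B$ is $\gtrsim\dist(z,\Gamma)$. By the two constants theorem,
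$\norm{T_n}_{\Gamma_s}\le W_ne^{-c_1n/L}$ for a suitable $c_1$. So \eqref{4.4} gives
$\norm{H}_{\Gamma_s}\lesssim e^{-c_1n/(2L)}$.

By \eqref{4.3}, $|H|\le(1+\lambda\eps_n)e^v$ on $\Gamma$, with
$v=O(\varkappa)(|u|+\eps_n)$. By \eqref{3.7} and \eqref{3.12},
$\norm{v}_\sharp\lesssim R_n$. Now \eqref{3.8} yields \eqref{4.5}.

Suppose \eqref{4.1} holds for all large $n$ and $\eps_n=O(n^{-a})$. The latter is true for
$a=\beta$. By Theorem \ref{T1.2} and \eqref{3.14}, we can arrange that
$R_n=O(n^{-a-\beta/8})$. Take $n=\lfloor(1+c_1/2)m\rfloor$ in \eqref{4.5}, so that $m/n$ is
bounded away from $1$, and iterate. Summing a geometric series gives
$\eps_m=O(m^{-a-\beta/8})$. Thus $a$ can be increased indefinitely.
\end{proof}

Passing from $C^\infty$ to analytic requires a map $\psi_0$ adapted to the actual decay of
$\eps_n$.

\begin{proposition}\label{P4.4}
If \eqref{4.1} holds for all large $n$, then $\limsup\eps_n^{1/n}<1$.
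\end{proposition}

\begin{proof}
Suppose instead that $\limsup\eps_n^{1/n}=1$. By Proposition \ref{P4.3}, $\eps_n$ decays
faster than all powers. So $\Gamma$ is $C^\infty$ and \eqref{2.4} holds. Let $c_2\in(0,1]$ be
the constant of \eqref{4.9} below, which depends only on $\Gamma$, $B$ and $c_0$. Put
$\delta=c_2/6$ and $K_1=4/c_2$, and fix $K\ge K_1+5$ so large that
\begin{equation}\label{4.6}
 (K-3)/(1-\delta)>K+K_1+3 .
\end{equation}

\emph{Step 1: choice of the degrees.} The numbers
$\ell_j=-\log(j^K\eps_j)\in(-\infty,\infty]$ tend to infinity, and $\liminf\ell_j/j=0$. Fix
$j_0\ge3$ with $\ell_j>0$ for $j\ge j_0$. There are arbitrarily large $m'$ for which
$\ell_{m'}/m'$ is the minimum of $\ell_j/j$ over $j_0\le j\le m'$. For each such $m'$, let
$m$ minimize $\ell_j$ over $j\ge m'$, and put $d=\ell_m/m$. We obtain a sequence of degrees
$m\to\infty$, along which $0<d\to0$, such that
\begin{equation}\label{4.7}
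 \eps_j\le j^{-K}e^{-d\min(j,m)}\quad(j\ge j_0),\qquad\eps_m=m^{-K}e^{-dm}.
\end{equation}
Set $J=\lceil(1-\delta)m\rceil$, $n=\lceil(1+\delta)m\rceil$ and
\[
 s_0=d+(K-3)\frac{\log J}J,\qquad s_1=s_0-K_1\frac{\log m}m .
\]
Then $1/m\le s_1<s_0\to0$.

\emph{Step 2: the approximating map.} Let $\psi_0(w)=w+\sum_{j=0}^Ja_jw^{-j}$. Since
$(\log j)/j$ decreases for $j\ge3$, \eqref{2.4} and \eqref{4.7} give
$|a_j|e^{js_0}\lesssim j^{-4}$ for $j_0\le j\le J$. By dominated convergence,
$\psi_0^{(k)}(w)-\psi^{(k)}(w^*)\to0$ uniformly on $|w|\ge e^{-s_0}$ for $k=0,1,2$. The same
two estimates give
\begin{equation}\label{4.8}
 \norm{\psi-\psi_0}_\infty\lesssim J^{-K}e^{-dJ}=J^{-3}e^{-Js_0},\qquad
 \eps_n\le\eps_m\le e^{-Js_0}.
\end{equation}
So Lemma \ref{L3.1} applies with $s=s_0$ and with $s=s_1$.

\emph{Step 3: the size of $T_n$ on $\Gamma_{s_1}$.} Put $M_k=\norm{T_n}_{\Gamma_{s_k}}$ for
$k=0,1$, and expand
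\[
 T_n(\psi_0(\xi))=\sum_{i\le n}\gamma_i\xi^i,\qquad\gamma_n=1 .
\]
Cauchy's estimate gives $M_1\ge e^{-ns_1}\ge e^{-c_0n/2}$ for large $m$. The curves
$\Gamma_{s_1}$ converge to $\Gamma$ in $C^2$. Consider the harmonic measure of $\partial B$
in the region between $B$ and $\Gamma_{s_1}$. By Hopf's lemma it is at least $c(s_0-s_1)$ on
$\Gamma_{s_0}$ for large $m$, where $c$ depends only on $\Gamma$ and $B$. The two constants
theorem and \eqref{4.1} therefore give
\begin{equation}\label{4.9}
 M_0\le M_1e^{-c_2m(s_0-s_1)}=m^{-4}M_1 ,
\end{equation}
with $c_2$ depending only on $\Gamma$, $B$ and $c_0$.

The Green's function is Lipschitz. So the Bernstein--Walsh inequality and \eqref{4.8} show
that $|T_n\circ\psi_0|\le1+O(e^{-Js_0})$ on the unit circle. By Carath\'eodory's inequality,
$|\gamma_i|\lesssim e^{-Js_0}$ for $i<n$. Hence
\[
 \sum_{n-J\le i\le n}|\gamma_i|e^{-is_1}\lesssim me^{-ns_1}.
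\]
For the remaining coefficients we use $|\gamma_i|\le M_0e^{is_0}$. As $n-J\le3\delta m$ and
$3\delta K_1=2$,
\[
 \sum_{i<n-J}|\gamma_i|e^{-is_1}\le M_0\,\frac{e^{(n-J)(s_0-s_1)}}{s_0-s_1}
 \le m^3M_0\le\frac{M_1}m .
\]
The two sums together bound $M_1$. We conclude that
\begin{equation}\label{4.10}
 M_1\lesssim me^{-ns_1}.
\end{equation}

\emph{Step 4: the contradiction.} Apply Lemma \ref{L4.2} with $s=s_1$. By \eqref{3.4} and
\eqref{4.8}, $|u|\lesssim e^{-Js_0}$ and $\norm{u}_\infty\to0$. Since $2J\ge m$, \eqref{4.3}
gives
\[
 \norm{H}_\Gamma\le1+\lambda\eps_n+O(e^{-ms_0}).
\]
By \eqref{4.4} and \eqref{4.10},
$\norm{H}_{\Gamma_{s_1}}\lesssim me^{-ms_1}=m^{K_1+1}e^{-ms_0}$. So \eqref{3.5} yields
\[
 \eps_m\le\lambda\eps_n+O(m^{K_1+2}e^{-ms_0}).
\]
On the other hand, by \eqref{4.7} and \eqref{4.6}, for large $m$
\[
 e^{-ms_0}=\eps_m\,m^KJ^{-(K-3)m/J}\le\eps_m\,m^{-K_1-3}.
\]
As $\eps_n\le\eps_m$ and $\lambda\le1/(1+\delta)$, we arrive at
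$\eps_m\le\bigl((1+\delta)^{-1}+O(1/m)\bigr)\eps_m$. This is impossible for large $m$,
because $\eps_m>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.3}]
If $\Gamma$ is analytic, the statement about the zeros in (a) is the theorem of \cite{ST}
quoted in the introduction.

Suppose that no subsequence of $\nu_n$ converges to $\rho$. Since
$\norm{T_n}_B\le W_n\to1$, Lemma \ref{L4.1} shows that \eqref{4.1} holds for some $c_0>0$ and
all large $n$. By Proposition \ref{P4.4} and Theorem \ref{T1.1}(d), $\Gamma$ is analytic.
This proves the dichotomy.

Finally, let $n^\alpha\eps_n\to A\in(0,\infty)$, and suppose that $\nu_n\not\to\rho$. By
Lemma \ref{L4.1}, \eqref{4.1} holds for some $c_0>0$ and infinitely many $n$. For these $n$,
take $m=\lceil(1-c_1/2)n\rceil$. Then \eqref{4.5} and \eqref{3.14} give
$\eps_m\le\eps_n+o(n^{-\alpha})$. But $\eps_m/\eps_n\to(1-c_1/2)^{-\alpha}>1$, a
contradiction.
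\end{proof}

\section{Curves with Jumps in Curvature}\label{s5}

We close with a class of curves for which the constant in Theorem \ref{T1.2} can be
computed. The function
\[
 \calB(\theta)=-\frac1\pi\sum_{k\ge1}\frac{\sin k\theta}{k^3}
\]
is a multiple of the third periodic Bernoulli function. Its second derivative has a single
jump, of size $1$, at $\theta=0$. The best one-sided approximation of the Bernoulli
functions is known exactly \cite{Car} (see also \cite{Gan}). In our normalization,
\begin{equation}\label{5.1}
 E_N(\pm\calB)=\frac{\max\calB}{(N+1)^3}=\frac{\pi^2}{18\sqrt3\,(N+1)^3},
 \qquad N=1,2,\dots
\end{equation}

\begin{theorem}\label{T5.1}
Let $\Gamma$ be a $C^1$ Jordan curve made of finitely many closed $C^3$ arcs. Suppose its
curvature jumps by $\kappa_j$ at the junctions $\psi(w_j)$. Then \eqref{1.5} holds. If some
$\kappa_j\ne0$, then $\nu_n\to\rho$.
\end{theorem}

\begin{proof}
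The curve is $C^{1+}$. If $\kappa$ denotes its curvature, \eqref{1.3} gives
$f''=1-(\kappa\circ\psi)|\psi'|$ almost everywhere. So $\arg\psi'$ is Lipschitz, and by
M.~Riesz's theorem its conjugate $\log|\psi'|$ has derivative in $L^2$. Write
$w_j=e^{i\theta_j}$, $\calB_j=\calB(\cdot-\theta_j)$ and $A_j=-\kappa_j|\psi'(w_j)|$. Then
\[
 f=f_0+f_1,\qquad f_0=\sum_jA_j\calB_j ,
\]
where $f_1''$ is absolutely continuous. By Jackson's theorem, the $L^1$ distance of $f_1'$
from $\calT_N$ is $o(N^{-2})$. So $E_N(\pm f_1)=o(N^{-3})$ by \eqref{3.2}. Also
$E_N(f_0)\le\sum_jE_N(A_j\calB_j)$ by subadditivity.

For a reverse inequality, fix $\delta>0$. Divide the circle into arcs, each having one
$\theta_j$ in its interior. Convolve their indicators with a Jackson kernel of high order
and degree at most $\delta N$. This gives $\chi_j\in\calT_{\delta N}$ with $\chi_j\ge0$ and
$\sum_j\chi_j=1$, such that $\chi_j-\delta_{ij}=O(N^{-4})$ in a fixed neighborhood of
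$\theta_i$. Split $\calB_i$ into a $C^\infty$ function and a function supported in that
neighborhood. We see that $(\chi_j-\delta_{ij})\calB_i$ is uniformly within $O(N^{-4})$ of
$\calT_{(1+\delta)N}$. So if $p\in\calT_N$ and $p\ge f_0$, then
\[
 0\le\chi_j(p-f_0)=p_j-A_j\calB_j+O(N^{-4})\quad\text{for some }p_j\in\calT_{(1+\delta)N}.
\]
Taking means and summing over $j$ gives
\[
 \sum_jE_{(1+\delta)N}(A_j\calB_j)\le E_N(f_0)+O(N^{-4}).
\]
Since $\delta$ is arbitrary, \eqref{5.1} shows that
$N^3E_N(f)\to\frac{\pi^2}{18\sqrt3}\sum_j|A_j|$. Both assertions now follow from Theorems
\ref{T1.2} and \ref{T1.3}.
\end{proof}

\end{document}
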